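\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Doubling coverings]{Doubling coverings via spiral charts and balanced embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_0\subset\C^n$ be an algebraic hypersurface of degree $d$, with arbitrary singularities. We show that the unit ball minus the $\delta$-neighborhood of $Y_0$ has a doubling covering in $\C^n\setminus Y_0$ by at most
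$$
C\,d^n\,L\,\min(d,L)^{C},\qquad L=\log(1/\delta),
$$
charts, where $C$ depends only on $n$. Some hypersurfaces require $d^nL/C$ charts. So the optimal exponent of the logarithm is $1$ in every dimension, and, up to powers of the logarithm, the optimal exponent of the degree is $n$. The bound of Cluckers, Friedland and Yomdin was $C(P)L^n$, with a constant depending on the defining polynomial. We prove a similar upper bound for regular level hypersurfaces, which confirms a conjecture of Friedland and Yomdin.
\end{abstract}

\maketitle

\section{Introduction}

We start with the notion of a doubling covering, due to Friedland and Yomdin \cite{FY17}. Let $Y$ be a complex manifold of dimension $m$, let $G\subset Y$ be compact, and let $B_r\subset\C^m$ be the open ball of radius $r$ about the origin. A \emph{doubling covering} of $G$ in $Y$ is a finite family of holomorphic maps $\psi_j$ with values in $Y$ such that:

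\noindent 1. Each $\psi_j$ is defined and univalent near $\bar B_2$.

\noindent 2. The sets $\psi_j(B_1)$ cover $G$.

\noindent We write $\kappa(G,Y)$ for the least size of such a family. Replacing $2$ by another factor larger than $1$ changes $\kappa$ by a bounded factor, as one sees by subdividing the ball.

Let $P=\sum a_\alpha z^\alpha\ne0$ be a polynomial of degree at most $d$ on $\C^n$, where $d\ge1$. It is \emph{normalized} if $\sum|a_\alpha|=1$. Put
$$
Y_c=\{P=c\},\qquad \bar Y_c=Y_c\cap\bar B_1,\qquad G_\delta=\{z\in\bar B_1:\dist(z,Y_0)\ge\delta\}.
$$
Cluckers, Friedland and Yomdin \cite[Theorems 1.1 and 1.2]{CFY} used resolution of singularities to prove that
\begin{equation}\label{eq:old}
\begin{aligned}
\kappa(G_\delta,\C^n\setminus Y_0)&\le C(P)\log^n(1/\delta),\\
\kappa(\bar Y_c,Y_c)&\le C(P)\log^{n-1}(1/\rho)
\end{aligned}
\end{equation}
for small $\delta$ and $\rho$, where $\rho$ is the distance from $c$ to the critical values of $P$. They left open whether the constants can be taken uniform in $P$.

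The first power of the logarithm had been reached in two cases: for chains of charts joining two points of $G_\delta$ \cite{FY}, and for $\bar Y_c$ when all critical points of $P$ are non-degenerate \cite{FY17}. In the introduction of \cite{FY17} it is conjectured that non-degeneracy is unnecessary.

The strongest uniform results we know come from the complex cells of Binyamini and Novikov \cite{BN19}, recently extended to sharply o-minimal structures in \cite{BCN}. The number of cells is polynomial in $d$, with an unspecified exponent. Cutting their annuli into discs leads to bounds of the shape $(2d)^{C(n)}\log^n(1/\delta)$. We regard such bounds as known, although we have not seen them stated for doubling coverings.

In this paper we find the optimal value of each of the two exponents. Throughout, $C$ denotes a large constant depending only on $n$, which may change from line to line, and $A\lesssim B$ means $A\le CB$.

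\begin{thm}[Complements of hypersurfaces]\label{thm:complement}
Let $0<\delta\le1/3$ and $L=\log(1/\delta)$. Then
$$
\kappa(G_\delta,\C^n\setminus Y_0)\le C\,d^n\,L\,\min(d,L)^C .
$$
\end{thm}

\begin{thm}[Level hypersurfaces]\label{thm:level}
Let $n\ge2$, let $P$ be normalized and let $c$ be a regular value of $P$. Suppose that $|\nabla P|\ge\delta$ on $\bar Y_c$, where $0<\delta\le1/3$, and put $L=\log(d/\delta)$. Then
$$
\kappa(\bar Y_c,Y_c)\le C\,d^n\,L\,\min(d,L)^C .
$$
\end{thm}

\begin{thm}[Lower bound]\label{thm:lower}
For each $d\ge2n$ there is a polynomial $P$ of degree at most $d$ such that, for all $\delta\le(2d)^{-C}$,
$$
\kappa(G_\delta,\C^n\setminus Y_0)\gtrsim d^n\log(1/\delta).
$$
\end{thm}

Theorem \ref{thm:complement} contains the two bounds $(2d)^CL$ and $Cd^nL^C$. By Theorem \ref{thm:lower}, the exponent of $L$ in the first cannot be lowered, even for a fixed $P$. Nor can the exponent of $d$ in the second, whatever power of $L$ is allowed.

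By \L ojasiewicz's gradient inequality one can take $\delta=\rho/C(P)$ in Theorem \ref{thm:level} when $\rho\le1$. So the second bound in \eqref{eq:old} improves to $(2d)^C\log(C(P)/\rho)$. On the unit ball, $|\nabla P|$ is also bounded below by a multiple of a power of the distance to the critical set. This gives the conjecture of \cite{FY17}.

There are two main ingredients. The first concerns a product of $n$ long annuli, which \cite{CFY} covers by about $L^n$ charts. In logarithmic coordinates, a chart is univalent as soon as no two of its points differ by a period. The periods lie in a totally real subspace, so a tilted complex ellipsoid can have large volume and still miss them. About $L$ of the resulting ``spiral'' charts suffice. The second ingredient is a projective embedding in which our variety has volume $\lesssim d^n$ and, away from a negligible set, bounded volume in each ball of a fixed radius.

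Several ideas are borrowed. Controlling clusters of roots by the hyperbolic geometry of $\C\setminus\{0,1\}$ comes from \cite{BN19}, and the use of generic proper projections from \cite{BN17}. Our embedding is a variant of the balanced embeddings of Bourguignon--Li--Yau \cite{BLY} and Donaldson \cite{Don}, and of Forster's transform \cite{For}. Replacing a function by its Taylor polynomial before parametrizing is Yomdin's device \cite{Y87}.

In Section \ref{sec:upper} we reduce Theorems \ref{thm:complement} and \ref{thm:level} to a statement about coverings up to a set of small volume, and prove the bound that is linear in $L$. Section \ref{sec:degree} treats the dependence on the degree, and Section \ref{sec:lower} the lower bound.

\section{Proof of Theorems \ref{thm:complement} and \ref{thm:level}}\label{sec:upper}

From now on a \emph{chart} is a univalent holomorphic map $\psi$ defined on $B_4$, and its \emph{core} is $\psi(B_1)$. A quantity is \emph{polynomially bounded} if it is at most $(2d)^C$. The unit disc is denoted by $\D$.

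We treat two settings together. Each consists of a manifold $Y$, of dimension $m$, and a map $h=(f_1/f_0,\dots,f_M/f_0)$.
\begin{itemize}
\item[(I)] $Y=\C^n$, the $f_i$ are polynomials of degree at most $d$, $f_0\not\equiv0$, and $M\le(d+1)^n$.
\item[(II)] $n\ge2$, $Y=Y_c$ is a regular level, $f_0=1$, and $h=(z_1^d,\dots,z_n^d)$.
\end{itemize}
Put $X_t=\{x\in Y: f_0(x)\ne0,\ |x|<t,\ |h(x)|<t\}$, with Euclidean norms.

\begin{prp}\label{prp:almost}
Let $L\ge\log(3d)$. Let $N$ be the least number of charts with values in $X_3$ whose cores cover $X_2$ up to a set of volume at most $e^{-L}$. Then
$$
\textup{(a)}\quad N\le(2d)^CL,\qquad\qquad \textup{(b)}\quad N\le Cd^nL^C.
$$
\end{prp}

We first deduce the two theorems, by showing that a bounded number of small random displacements of these charts leave nothing uncovered.

\subsection{Removing the exceptional set}

Put $L_0=\log(d/\delta)$, $\eps=e^{-C_0L_0}$ and $L=C_1L_0$, where $C_0$ is large in terms of $n$, and $C_1$ is large in terms of $n$ and $C_0$. Let $(G,\hat Y)$ be $(G_\delta,\C^n\setminus Y_0)$ or $(\bar Y_c,Y_c)$. We shall choose a setting and maps $\theta_v$, with $v$ uniformly distributed in a polydisc of radius $\eps$, such that:
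\begin{itemize}
\item[(i)] $\theta_v$ is univalent on $X_3$ and maps it into $\hat Y$.
\item[(ii)] $\theta_{-v}:G\to X_2$ is $2$-Lipschitz, and $\theta_v\circ\theta_{-v}$ is the identity on $G$.
\item[(iii)] For $x\in G$ and measurable $E\subset Y$, the probability that $\theta_{-v}(x)\in E$ is $\lesssim\eps^{-4n}\vol E$.
\item[(iv)] For $y\in\theta_{-v}(G)$, some coordinate projection $\pr:\C^n\to\C^m$ is injective on $Y\cap B(y,\eps)$ and has Jacobian $\gtrsim1$ on $T_yY$.
\end{itemize}

For Theorem \ref{thm:complement} take $\theta_v(x)=x+v$ and setting (I), with
$$
h=\Big(\frac{r^{|\alpha|}\partial^\alpha P}{\alpha!\,P}\Big)_{0<|\alpha|\le d},\qquad r=\frac{\delta}{4d\sqrt n}.
$$
The entries of $h(x)$ are the Taylor coefficients of $u(\zeta)=P(x+r\zeta)/P(x)-1$. If $\dist(x,Y_0)\ge\delta/2$, then factoring $P$ along lines through $x$ gives $|u|\le e^{1/2}-1$ on the unit torus, so $|h(x)|<1$ by Parseval's identity. This gives (ii). If $|h(x)|<3$, then the Cauchy--Schwarz inequality gives $|u|\le3/\sqrt{15}<1$ for $|\zeta|\le1/4$, so $\dist(x,Y_0)\ge r/4$. This gives (i). Properties (iii) and (iv) are clear.

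For Theorem \ref{thm:level} take setting (II). Write $P_i=\partial P/\partial z_i$, and let $\theta_v$ be the time-one map of the vector field
$$
\sum_{i<k}v_{ik}\,(P_k\,\partial_i-P_i\,\partial_k),
$$
which preserves $P$. On the polydisc of radius $4^{1/d}$, the derivatives of $P$ of order at most $3$ are bounded by $4d^3$. Hence on the polydisc of radius $3^{1/d}$, which contains $X_3$, the map $\theta_v$ is defined and $(2d)^C\eps$-close to the identity in the $C^1$ norm. This gives (i) and (ii).

Given $x\in G$, choose $j$ with $|P_j(x)|$ maximal, so that $|P_j(x)|\ge\delta/\sqrt n$, and let $\pr$ forget $z_j$. On $B(x,\sqrt\eps)$ we have $|\nabla P-\nabla P(x)|\le|P_j(x)|/2$, which gives (iv). Finally, consider $\pr\theta_{-v}(x)$ as a function of the $n-1$ variables $v_{ik}$ with $j\in\{i,k\}$. Its derivative is within $(2d)^C\eps$ of a diagonal matrix with entries $\pm P_j(x)$. So this function is injective, with real Jacobian $\gtrsim\delta^{2m}$, and (iii) follows from Fubini's theorem.

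Now apply Proposition \ref{prp:almost}; note that $N\le e^L$. Add to the uncovered part of $X_2$ all points $\psi(a)$, where $\psi$ is one of the charts, $a\in B_1$, and the complex Jacobian of $\psi$ at $a$ has modulus at most $e^{-L}$. The resulting set $E$ has volume $\lesssim e^{-L}+Ne^{-2L}\lesssim e^{-L}$.

Let $y\in\theta_{-v}(G)\setminus E$, and write $y=\psi(a)$ with $a\in B_1$. The map $\pr\circ\psi$ is bounded by $3$ and has Jacobian $\gtrsim e^{-L}$ at $a$. By the inverse function theorem, it maps $B(a,e^{-L})$ over a ball of radius $\gtrsim e^{-2L}$ about $\pr y$. With (iv) this gives
\begin{equation}\label{eq:margin}
\psi(B_2)\supset Y\cap B(y,e^{-3L}).
\end{equation}

Take a $\frac13e^{-3L}$-net in $G$ with $\lesssim e^{6nL}$ points, and take $13n$ independent copies of $v$. By (iii), a given net point is sent into $E$ by a given $\theta_{-v}$ with probability at most $e^{-L/2}$. Since $Ce^{6nL}e^{-13nL/2}<1$, we can fix the copies so that each net point is sent outside $E$ by one of them. By (ii) and \eqref{eq:margin}, the $13nN$ sets $\theta_v\psi(B_2)$ cover $G$. By (i), each $\theta_v\circ\psi$ is univalent on $B_4$. Subdividing $B_2$, we get
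$$
\kappa(G,\hat Y)\lesssim N\lesssim d^nL_0\min(d,L_0)^C.
$$
This proves Theorem \ref{thm:level}. It also proves Theorem \ref{thm:complement} when $\delta\le d^{-1/2}$, since then $L_0\le3\log(1/\delta)$. When $\delta>d^{-1/2}$, we cover $G_\delta$ by $\lesssim\delta^{-2n}\le d^n$ balls of radius $\delta/3$ centered in $G_\delta$. \qed

\subsection{Proof of Proposition \ref{prp:almost}(a)}

For $\zeta\in\C^*$ put
$$
\ell(\zeta)=1+\big|\log|\zeta|\big|.
$$
We use the theorems of Landau and Schottky in the following form (see \cite{Hem}). If a holomorphic function $f$ on $\D$ omits $0$ and $1$, then $|f'(0)/f(0)|\lesssim\ell(f(0))$. Consequently, if $f$ omits $0$ and $1$ on $\D^m$, and $\eps\le1/2$, then
\begin{equation}\label{eq:landau}
\big|\log(f(s)/f(0))\big|\lesssim\eps\,\ell(f(0))\qquad(s\in\eps\D^m).
\end{equation}
If in addition $|f(0)|\le2$, then
\begin{equation}\label{eq:schottky}
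|f(s)-f(0)|\lesssim\eps\qquad(s\in\eps\D^m).
\end{equation}

We need two results, both for $m\le n$. The first deals with the model case of a torus.

\begin{prp}[Spiral charts]\label{prp:spiral}
Let $\Lambda\ge1$ and $0<\eps\le1$. There are $\lesssim\eps^{-2m}\Lambda$ charts in $(\C^*)^m$ with the following property. If $\zeta\in(\C^*)^m$ and all $\ell(\zeta_j)\le\Lambda$, then one of the charts has components
$$
\chi_j=\zeta_j\exp(\ell(\zeta_j)\,t_j),
$$
where $t:B_4\to\eps\D^m$ is an affine map vanishing at a point of $B_1$.
\end{prp}

The second replaces resolution of singularities. It is essential that its coordinates are rational functions, because univalence then passes from the torus to $\C^m$.

\begin{prp}[Logarithmic coordinates]\label{prp:log}
Let $P\ne0$ have degree at most $d$ on $\C^m$. There are a polynomially bounded $D\ge1$ and a set $\mathcal G$ of at most $D$ quotients of nonzero polynomials of degree at most $D$, with the following property. For almost every $x\in\C^m$ there are $g_1,\dots,g_m\in\mathcal G$ and a holomorphic map $\Psi:\D^m\to\{P\ne0\}$, avoiding the zeros of their numerators and denominators, such that $\Psi(0)=x$ and
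$$
g_j(\Psi(s))=g_j(x)\exp\big(\ell(g_j(x))\,s_j/D\big),\qquad j=1,\dots,m.
$$
\end{prp}

We postpone their proofs and derive (a). The two propositions combine as follows.

\smallskip
\noindent\emph{Claim. Let $P\ne0$ have degree at most $d$ on $\C^m$, let $L\ge1$ and $0<\eps\le1/2$. There are at most $(2d)^C\eps^{-2m}L$ charts such that each $x\in B_2$, outside a set of volume $e^{-L}$, lies in the core of one of them of the form $\Psi\circ t$. Here $\Psi:\D^m\to\{P\ne0\}$ and $t:B_4\to\eps\D^m$ are holomorphic, $\Psi(0)=x$, and $t$ vanishes at a point of $B_1$.}
\smallskip

Indeed, the Remez inequality of \cite{BG} shows that a polynomial $p\ne0$ of degree at most $D$ satisfies $|p|\ge\eta\sup_{B_2}|p|$ on $B_2$, outside a set of volume $\lesssim\eta^{1/D}$. So, outside a set of volume $e^{-L}$, each $\log|g|$ with $g\in\mathcal G$ is within $\Lambda=(2d)^CL$ of a constant $c_g$. If $|c_g|\ge2\Lambda$, replace $g$ by $e^{-c_g}g$. This does not increase $\ell(g(x))$ at the remaining points, so the conclusion of Proposition \ref{prp:log} still holds there after rescaling $\Psi$. We now have $\ell(g(x))\le4\Lambda$ at these points.

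Apply Proposition \ref{prp:spiral} with $4\Lambda$ and $\eps/D$. For each of its charts $\chi$ and each $g=(g_1,\dots,g_m)\in\mathcal G^m$, take all holomorphic $\psi:B_4\to\C^m$ that avoid the zeros of the denominators and satisfy $g\circ\psi=\chi$. Each such $\psi$ is univalent, because $\chi$ is. Moreover $g$ is locally invertible along $\psi$. Hence $\psi$ is determined by $\psi(0)$, which is an isolated solution of $g=\chi(0)$. By B\'ezout's theorem there are at most $D^m$ maps $\psi$ for each pair $(\chi,g)$. For a given $x$, take $g,\Psi$ from Proposition \ref{prp:log}, and $\chi,t$ for $\zeta=g(x)$. Then $\Psi\circ(Dt)$ is one of our maps, and the claim follows.

In setting (I), apply the claim to the product of $f_0$, of all $z_i(z_i-1)$, and of all $f_i(f_i-f_0)$ with $f_i/f_0$ nonconstant. Its degree is polynomially bounded. Along $\Psi$, each coordinate and each entry of $h$ is constant or omits $0$ and $1$. By \eqref{eq:schottky}, for a suitable $\eps=(2d)^{-C}$ the chart attached to a point of $X_2$ has values in $X_3$.

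In setting (II), consider the part of $X_2$ where $|P_j|$ is the largest partial derivative. The projection forgetting $z_j$ is at most $d$-to-one there, with Jacobian $\gtrsim1$. Since $P-c$ is squarefree, $Y$ is an unramified covering of degree at most $d$ over the complement of a hypersurface in $\C^{n-1}$ of polynomially bounded degree. Enlarging this hypersurface, we may assume that on each local sheet $z_j$ is constant or omits $0$ and $1$, and that the other coordinates omit $0$ and $1$. Apply the claim to it, with $CL$ in place of $L$, and take all lifts of the charts to $Y$. We conclude by \eqref{eq:schottky} as before. \qed

\begin{proof}[Proof of Proposition \ref{prp:spiral}]
Fix powers of two $L_1,\dots,L_m\in[1,\Lambda]$, and consider the points with $L_j\le\ell(\zeta_j)<2L_j$. Put $A=\max L_j$ and $V=\prod L_j$. The substitution $\zeta_j=\exp(L_js_j)$ identifies $(\C^*)^m$ with $\C^m/\Gamma$, where $\Gamma=\bigoplus_j2\pi iL_j^{-1}\Z$. Our points lie in $T=\{|\re s_j|\le2\text{ for all }j\}/\Gamma$.

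At most $\prod(1+rL_j)$ vectors of $\Gamma$ have length at most $r$, and the nonzero ones have length at least $1/A$. Summing over dyadic $r\in[1/A,1]$, we get
$$
\sum_{v\in\Gamma,\ 0<|v|<1}|v|^{-2}\lesssim\sum_r\big(r^{-2}+Ar^{-1}+V\big)\lesssim A^2+V\log 2A .
$$
For a standard complex Gaussian linear form $\phi$, the probability that $|\phi(v)|<\sigma$ is at most $\sigma^2/|v|^2$. So, with $\sigma^{-2}=C(A^2+V\log2A)$, there is a $\phi$ of norm $\lesssim1$ such that $|\phi(v)|\ge\sigma$ for all $v\in\Gamma$ with $0<|v|<1$. Define a Hermitian norm by
$$
\|s\|^2=|s|^2+\sigma^{-2}|\phi(s)|^2.
$$
All nonzero $v\in\Gamma$ have $\|v\|\ge1$, and the unit ball has volume $\gtrsim\sigma^2$.

Take a maximal $\eps/10$-separated subset of $T$ for the induced distance. The balls of radius $\eps/10$ about its points cover $T$, and the four times larger balls embed in $\C^m/\Gamma$. These are our charts. Each $s_j$ varies by less than $\eps$ on a chart, so they have the required form. The balls of radius $\eps/20$ are disjoint and lie in $\{|\re s_j|\le3\}/\Gamma$, which has volume $\lesssim1/V$. So the number of charts is
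$$
\lesssim\frac{\eps^{-2m}}{V\sigma^2}\lesssim\eps^{-2m}\Big(\frac{A^2}{V}+\log2A\Big).
$$
If $A=L_1$, say, then $A^2/V=L_1/(L_2\cdots L_m)$. The sum over all $(L_j)$ is therefore $\lesssim\eps^{-2m}(\Lambda+\log^{m+1}2\Lambda)\lesssim\eps^{-2m}\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:log}]
We use induction on $m$; the case $m=0$ is trivial. Write points as $(z,w)\in\C^{m-1}\times\C$. We first find a good coordinate along the fibers that is algebraic, and then trade it for a rational one.

\emph{Step 1: the base.} Multiply $P$ by $w(w-1)$. Let $\mathcal Q$ be the set of those $\partial_w^iP$, $i\ge0$, that have positive degree in $w$. Let $w_1,\dots,w_J$ be their distinct roots in the algebraic closure of $\C(z)$; note that $J\ge2$. Consider all nonzero algebraic functions
$$
\nu=Q\big(z,w_a+r(w_b-w_a)\big),
$$
where $Q\in\mathcal Q$, $a\ne b$ and $r\in\{3,6,\dots,3J+3\}$. For each of them let $\sum_kq_k(z)\nu^k=0$ be its irreducible equation, and consider the functions
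\begin{equation}\label{eq:phi-g}
\varphi=\frac{q_k\,\nu^{k-l}}{q_l},\qquad g=\frac{q_k\,Q^{k-l}}{q_l}\qquad(k>l,\ q_kq_l\not\equiv0).
\end{equation}
Each $\nu$ and $\varphi$ involves only two of the roots. By elimination, the number and the degrees of all these functions are polynomially bounded. Hence there is a polynomial $P'(z)\ne0$ of polynomially bounded degree such that on $\{P'\ne0\}$:
\begin{itemize}
\item the leading coefficient of $P$ in $w$ and all $q_k\not\equiv0$ have no zeros;
\item the $w_i$ are locally holomorphic and take distinct values;
\item each $\varphi\not\equiv1$ omits the value $1$.
\end{itemize}
Since $q_0\not\equiv0$, the functions $\nu$ and $\varphi$ have no zeros there. Apply the induction hypothesis to $P'$, getting $D'$ and $\mathcal G'$. Let $\mathcal G$ consist of $\mathcal G'$ and all the $g$ in \eqref{eq:phi-g}.

For almost every $x=(z^0,w^0)$, the hypothesis provides $g_1,\dots,g_{m-1}$ and $\Psi'$ at $z^0$, and $w^0$ differs from all $w_i(z^0)$. Pulled back by $\Psi'$, all our algebraic functions become holomorphic functions of $s\in\D^{m-1}$.

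\emph{Step 2: an algebraic coordinate.} Let $w_a(0)$ be a root nearest to $w^0$. Choose $b\ne a$ minimizing $\ell_0=\ell(\lambda^0)$, where $\lambda^0=(w^0-w_a(0))/(w_b(0)-w_a(0))$. Put
$$
\lambda=\lambda^0e^{\ell_0\tau},\qquad\lambda_i=\frac{w_i-w_a}{w_b-w_a},\qquad
\Theta(s,\tau)=\big(\Psi'(s),\,w_a+\lambda(w_b-w_a)\big).
$$
Then $\Theta(0)=x$. We work on $(s,\tau)\in\eps\D^m$, where $\eps=(2d)^{-C}$ is small enough. We have $\lambda_a=0$ and $\lambda_b=1$. The other $\lambda_i$ omit $0$ and $1$, so \eqref{eq:landau} applies to them.

For $i\ne a$ put $\beta_i=\lambda_i/\lambda$. The choice of $a$ gives $|1-\beta_i(0)|\ge1$. The choice of $b$ gives $\ell_0\le\ell(\beta_i(0))$, and hence $\ell(\lambda_i(0))\le2\ell(\beta_i(0))$. So \eqref{eq:landau} yields
$$
\big|\log(\beta_i/\beta_i(0))\big|\lesssim\eps\,\ell(\beta_i(0)).
$$
If $\ell(\beta_i(0))\ge3$, then $|\log|\beta_i||\ge1$ throughout. Otherwise $\beta_i$ moves by $\lesssim\eps$. In both cases $|1-\beta_i|\ge1/2$. It follows that
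\begin{equation}\label{eq:apart}
\tfrac15(|\lambda|+|\lambda_i|)\le|\lambda-\lambda_i|\le|\lambda|+|\lambda_i|\qquad\text{for all } i.
\end{equation}
In particular $\Theta$ avoids the zeros of every $Q\in\mathcal Q$, including $P$.

By the pigeonhole principle, some $r\in\{3,6,\dots,3J+3\}$ satisfies $|r-\lambda_i(0)|\ge1$ for all $i$. Then $|r-\lambda_i|\ge1/2$ throughout. Indeed, by \eqref{eq:landau}, if $\ell(\lambda_i(0))\ge C\log(2J)$ then $|\log|\lambda_i||$ stays above $\log 2r$, and otherwise $\lambda_i$ moves by at most $(2d)^C\eps$. So $|r-\lambda_i|$ is within a factor $CJ$ of $1+|\lambda_i|$.

\emph{Step 3: a rational coordinate.} Some $Q\in\mathcal Q$ satisfies
\begin{equation}\label{eq:thom}
\big|(w^0-w_a(0))\,\partial_wQ(x)/Q(x)\big|\ge1/2.
\end{equation}
Otherwise, take $Q\in\mathcal Q$ vanishing on $w_a$ and expand $Q(z^0,w_a(0))=0$ about $w^0$. This would give $1\le\sum_{k\ge1}2^{-k}/k!$, which is false.

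Let $\nu$ correspond to our $Q,a,b,r$. Taking the product over the roots of $Q$ with their multiplicities, we have
$$
\frac{Q\circ\Theta}{\nu}=\prod_i\frac{\lambda-\lambda_i}{r-\lambda_i}.
$$
Since $|\log|\lambda||\le2\ell_0$, Step 2 gives $\ell(Q\circ\Theta/\nu)\le(2d)^C\ell_0$.

At $s=0$, the two largest terms of the vanishing sum $\sum q_k\nu^k$ differ by a polynomially bounded factor. Let $k>l$ be their indices, and take $\varphi$ and $g_m=g$ as in \eqref{eq:phi-g}. By \eqref{eq:landau}, $\ell(\varphi)$ is polynomially bounded throughout. As $g_m\circ\Theta=\varphi\cdot(Q\circ\Theta/\nu)^{k-l}$, we get
$$
\ell(g_m\circ\Theta)\le D_1\ell_0\quad\text{on }\eps\D^m,
$$
with $D_1$ polynomially bounded.

The function $f=\ell_0^{-1}\log(g_m\circ\Theta/g_m(x))$ therefore satisfies $f(0)=0$ and $|\re f|\le2D_1$. By \eqref{eq:thom}, $|\partial_\tau f(0)|\ge1/2$. By the Borel--Carath\'eodory and Cauchy inequalities, its first and second derivatives are polynomially bounded on $\frac\eps2\D^m$. So the implicit function theorem solves $f(s,\tau)=t$ by a holomorphic function $\tau(s,t)$ on $D_2^{-1}\D^m$, with $\tau(0)=0$ and $D_2$ polynomially bounded. Take a polynomially bounded $D\ge D'D_1D_2$ that also bounds the size and the degrees of $\mathcal G$. Then
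$$
\Psi(s,s_m)=\Theta\big(s',\tau(s',t)\big),\qquad s'=\frac{D'}{D}\,s,\quad t=\frac{\ell(g_m(x))}{D\ell_0}\,s_m,
$$
has the required properties.
\end{proof}

\section{Balanced embeddings and the dependence on the degree}\label{sec:degree}

To prove Proposition \ref{prp:almost}(b), we cut $Y$ into $\lesssim d^n$ pieces. Each piece is a branched covering of a ball, with bounded degree and a branch locus of bounded volume. At precision $e^{-L}$ this locus looks like a hypersurface of degree $\lesssim L$, to which part (a) applies.

Let $W$ be $\PP^n$, or a smooth hypersurface of degree at most $d$ in $\PP^n$, and let $m=\dim W\ge1$. Normalize $dd^c$ so that $dd^c\log|f|$ is the current of integration over the divisor of $f$. Let $\Phi$ be a projective embedding of $W$, with local lifts $\tilde\Phi$. Using local coordinates on $W$, put
\begin{gather*}
\omega=dd^c\log|\tilde\Phi|,\qquad\gamma=dd^c\log|\tilde\Phi\wedge\partial_1\tilde\Phi\wedge\dots\wedge\partial_m\tilde\Phi|,\\
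\mu=(\omega+\gamma)\wedge\omega^{m-1}.
\end{gather*}
The forms $\omega$ and $\gamma$ are globally defined, smooth and semipositive. They represent $\Phi^*\mathcal O(1)$ and $K_W\otimes\Phi^*\mathcal O(m+1)$. Give $W$ the chordal distance $(1-|\langle\tilde\Phi(x),\tilde\Phi(y)\rangle|^2)^{1/2}$, computed with unit lifts, and write $U(x,r)$ for its open balls. For a Segre product, this distance dominates that of each factor.

\subsection{Cutting}

\begin{lem}\label{lem:cut}
Let $F$ be an embedding of $W$ by forms of degree at most $2d$, and let $\eta>0$. There is an embedding $\Phi$, the Segre product of $F$ with an embedding by forms of degree $2d$, such that $\mu(W)\lesssim d^n$ and
\begin{equation}\label{eq:light}
\mu(U(x,1/2))\lesssim1
\end{equation}
for all $x$ outside a set whose volume in the metric of $\PP^n$ is at most $\eta$.
\end{lem}

\begin{proof}
Let the column $s=(s_1,\dots,s_K)^T$ be a basis of the restrictions to $W$ of the forms of degree $2d$. Then $K\gtrsim d^m\deg W$. This is clear for $\PP^n$, and for a hypersurface $K=\sum_{0\le i<\deg W}\binom{2d-i+m}{m}$.

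Fix $\eps>0$. Let $A$ be a positive semidefinite Hermitian $K\times K$ matrix of trace $1$, and put $H=A+\eps I$. Let $\Phi_A$ be the Segre product of $F$ and $[H^{1/2}s]$, and let $\mu_A$ be its measure. The total mass is an intersection number, and $\mu_A(W)\lesssim d^m\deg W\le d^n$. The matrix
$$
S(A)=\int_W\frac{ss^*}{s^*Hs}\,d\mu_A
$$
is positive definite and depends continuously on $A$. By Brouwer's theorem, the map $A\mapsto S(A)^{-1}/\tr S(A)^{-1}$ has a fixed point. There $AS=\lambda I$ for some $\lambda>0$, and
$$
\lambda K=\tr(AS)\le\tr(HS)=\mu_A(W).
$$
Hence $\lambda\lesssim1$.

We show that \eqref{eq:light} holds for $\Phi_A$ at every $x$ with
\begin{equation}\label{eq:good}
100\,\eps|s(x)|^2\le s(x)^*As(x).
\end{equation}
Scale $s$ at each point so that $s^*Hs=1$. For $y\in U(x,1/2)$ we have $|s(y)^*Hs(x)|\ge\sqrt3/2$. Also $\eps|s(y)^*s(x)|\le1/10$, because $\eps|s(y)|^2\le1$ and $\eps|s(x)|^2\le1/100$. So $|s(y)^*As(x)|^2\ge1/2$, and
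\begin{align*}
\tfrac12\,\mu_A(U(x,1/2))&\le\int_W|s(y)^*As(x)|^2\,d\mu_A(y)\\
&=s(x)^*ASAs(x)=\lambda\,s(x)^*As(x)\le\lambda .
\end{align*}

Finally let $\eps\to0$ along a sequence for which the fixed points converge to some $A_0$. As $\tr A_0=1$ and $W$ is irreducible, $s^*A_0s>0$ almost everywhere. So the volume of the set where \eqref{eq:good} fails tends to zero.
\end{proof}

\subsection{The pieces}

The dimension of the target of $\Phi$ grows with $d$, so the next lemma must have constants independent of it. We use two classical facts with this feature (see \cite[Chapter III]{Dem}). Let $X$ be a closed $m$-dimensional complex submanifold of a ball centered at $x\in X$. Then $r^{-2m}\vol(X\cap B(x,r))$ is nondecreasing in $r$ and is $\gtrsim1$ (Lelong). Also, $u(x)\lesssim r^{-2m}\int_{X\cap B(x,r)}u$ for plurisubharmonic $u\ge0$.

\begin{lem}\label{lem:piece}
There is $b_1>0$, depending only on $n$, with the following property. If $x$ satisfies \eqref{eq:light}, then there are an open set $V$ with $U(x,b_1)\subset V\subset U(x,1/100)$ and a proper holomorphic map $\pi:V\to B_8$ of degree $\lesssim1$ such that:
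\begin{enumerate}
\item $\pi(U(x,b_1))\subset B_2$;
\item $\int_E\omega^m\lesssim(\vol\pi(E))^{1/3}$ for Borel sets $E\subset V$;
\item the critical values of $\pi$ in $B_6$ are zeros of a holomorphic function $p$ on $B_6$, with $|p|\le1$ and $\vol\{z\in B_2:|p(z)|<t\}\lesssim t^{1/C}$ for all $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a$ be a unit lift of $\Phi(x)$, and write $\Phi=[a+\xi]$ with $\xi\perp a$. Put $X(r)=\{|\xi|<r\}\subset W$. We view $X(1/2)\subset U(x,1/2)$ as a closed submanifold of a ball in $a^\perp$. There $\omega$ is comparable to $\beta=dd^c|\xi|^2$, so $\vol X(1/2)\lesssim1$.

Put $\gamma_0=dd^c\log|\partial_1\xi\wedge\dots\wedge\partial_m\xi|$. Then $\gamma-\gamma_0=dd^cu$ with $0\le u\le\frac12\log(1+|\xi|^2)$. Integrating by parts against a cutoff function of $|\xi|^2$, we get $\int_{X(1/4)}\gamma_0\wedge\beta^{m-1}\lesssim1$.

Let $\Pi:a^\perp\to\C^m$ be a standard complex Gaussian linear map. Let $\Delta(y)$ be the modulus of its determinant on the tangent space at $y\in X(1/2)$, and let $R$ be its ramification divisor on $X(1/2)$. For fixed $y$, $\Delta(y)$ is the modulus of a Gaussian $m\times m$ determinant, so $\E\Delta^2$ and $\E\Delta^{-1}$ are finite constants. Since $\E\log\Delta$ is also constant, the Poincar\'e--Lelong formula gives $\E[R]=\gamma_0$. Hence
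\begin{equation}\label{eq:E1}
\E\int_{X(1/2)}(\Delta^2+\Delta^{-1})\,\beta^m\lesssim1,\qquad\E\int_{X(1/4)}[R]\wedge\beta^{m-1}\lesssim1.
\end{equation}
For $r\le1/4$, the two facts recalled above give
\begin{equation}\label{eq:E2}
\E\sup_{X(r)}|\Pi\xi|^2\lesssim r^{-2m}\int_{X(2r)}|\xi|^2\beta^m\lesssim r^2.
\end{equation}

Next we arrange properness. Let $b>0$ be small. Choose $r_0\in[1/400,1/200]$ such that the shell $\{||\xi|-r_0|<b\}$ has volume $\lesssim b$. At a given point of the shell, $|\Pi\xi|<2b$ has probability $\lesssim b^{2m}$, and the volume density of the graph of $\Pi$ has bounded moments of each order. By H\"older's inequality, the part of the graph over the shell where $|\Pi\xi|<2b$ has expected volume $\lesssim b^{2m-1/2}\cdot b$. On the other hand, if $|\Pi\xi|\le b$ at some point with $|\xi|=r_0$, then this volume is $\gtrsim b^{2m}$, by Lelong's bound for the graph. So
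\begin{equation}\label{eq:proper}
|\Pi\xi|>b\quad\text{on }\{|\xi|=r_0\}
\end{equation}
with probability at least $1-Cb^{1/2}$. Fix $b$ so that this exceeds $9/10$, and then fix $b_1$ much smaller than $b$.

By Markov's inequality we can choose $\Pi$ such that \eqref{eq:proper} holds, the two integrals in \eqref{eq:E1} are $\lesssim1$, $|\Pi\xi|\lesssim1$ on $X(1/4)$, and $|\Pi\xi|<b/4$ on $X(2b_1)$. The last two conditions use \eqref{eq:E2}. Put
$$
V=\{|\xi|<r_0,\ |\Pi\xi|<b\},\qquad\pi=8b^{-1}\Pi\xi.
$$
Then $\pi$ is proper, its degree is $\lesssim\int_V\Delta^2\beta^m\lesssim1$, and (1) holds. Property (2) follows from
$$
\int_E\beta^m\le\Big(\int_E\Delta^2\beta^m\Big)^{1/3}\Big(\int_E\Delta^{-1}\beta^m\Big)^{2/3}.
$$

Integrating by parts $m-1$ times against cutoff functions of $|\xi|^2$, as in the Chern--Levine--Nirenberg inequality, gives
$$
\int_{V}[R]\wedge(dd^c|\Pi\xi|^2)^{m-1}\lesssim\sup_{X(1/4)}|\Pi\xi|^{2m-2}\int_{X(1/4)}[R]\wedge\beta^{m-1}\lesssim1.
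$$
So the hypersurface $Z=\pi(R\cap V)\subset B_8$ has volume $\lesssim1$. The current $[Z]$ then has a potential on $B_7$ with $L^1$ norm $\lesssim1$. Indeed, let $u_0$ be the suitably normalized Newtonian potential of its trace measure. The closed form $[Z]-dd^cu_0$ has harmonic coefficients, which are $\lesssim1$ on $B_{7.5}$, and so it has a potential $\lesssim1$ on $B_7$.

Any potential of $[Z]$ on a ball has the form $\log|p|$ with $p$ holomorphic. By the sub-mean inequality $|p|\lesssim1$ on $B_6$, and we rescale so that $|p|\le1$. We have $|p|\gtrsim1$ at some point of $B_{1/2}$. The uniform exponential integrability of plurisubharmonic functions \cite[Theorem 4.4.5]{Hor} now gives $\int_{B_2}|p|^{-1/C}\lesssim1$, and (3) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prp:almost}(b)}

Suppose first that the closure $W$ of $Y$ in $\PP^n$ is smooth. We construct charts with values in $X_{5/2}$ that miss a volume at most $e^{-L}/2$ of $X_2$.

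Homogenize the $f_i$ to degree $d$, and let $\mathbf m$ be the vector of all monomials of degree $d$. Let $F$ be the Segre product of the inclusion $W\subset\PP^n$ and the map $[f_0:\dots:f_M:\eps\mathbf m]$. Choose $\eps$ small, and then apply Lemma \ref{lem:cut} with $\eta$ small. Let $X'$ be the set of $x\in X_2$ that satisfy \eqref{eq:light} and $\eps|\mathbf m|\le|f_0|$. We may assume that $\vol(X_2\setminus X')\le e^{-L}/4$.

For $x\in X'$, both factors of $F(x)$ have affine coordinates of norm at most $\sqrt5$. Hence $U(x,1/100)\subset X_{5/2}$. Take a maximal $b_1$-separated subset of $X'$. By Lelong's bound it has $\lesssim\int_W\omega^m\lesssim d^n$ points, and the balls $U(x,b_1)$ about them cover $X'$. Fix one of these points, and take $V,\pi,p$ from Lemma \ref{lem:piece}.

Let $k=\lceil C_2L\rceil$ with $C_2$ large, and let $p_k$ be the Taylor polynomial of $p$ of degree $k$. By Cauchy's inequalities, $|p-p_k|<t/3$ on $B_3$, where $t=C2^{-k}$. By (3), $p_k\not\equiv0$. Apply Proposition \ref{prp:almost}(a) in $\C^m$, in setting (I), with $h=t/p_k$ and with $k$ in place of both $d$ and $L$. We get $\lesssim L^C$ charts in $B_3\cap\{|p_k|>t/3\}$, a set on which $p\ne0$. The part of $B_2$ missed by their cores has volume at most
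$$
e^{-k}+\vol\{z\in B_2:|p(z)|<t\}\lesssim e^{-k/C}.
$$
Over $B_3\cap\{p\ne0\}$ the map $\pi$ is an unramified covering of degree $\lesssim1$. Taking all lifts, we get $\lesssim L^C$ charts in $V$. By (1) and (2), the part of $U(x,b_1)$ missed by their cores has $\omega^m$-measure $\lesssim e^{-k/C}$.

In total we have $\lesssim d^nL^C$ charts. On $X_2$ the Euclidean volume is $\lesssim\omega^m$. So the charts miss a volume $\lesssim d^ne^{-k/C}$ of $X'$. This is at most $e^{-L}/4$ when $C_2$ is large, because $L\ge\log(3d)$.

It remains to treat setting (II) when $Y$ is singular at infinity. There is a holomorphic retraction of a neighborhood of $Y$ in $\C^n$ onto $Y$ \cite{DG}. A small generic perturbation of the equation gives a hypersurface $Y'$ with smooth projective closure. The retraction maps $Y'\cap B_4$ biholomorphically onto an open subset of $Y$ containing $Y\cap\bar B_3$, and is there as close to the identity as we wish in the $C^1$ norm. So it carries the charts just constructed for $Y'$ to charts in $X_3$ that miss a volume at most $e^{-L}$ of $X_2$. \qed

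\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Spiral charts gain only where at least two annuli are long. We therefore test a covering on sets where exactly one is.

Let $k=\lfloor d/n\rfloor\ge2$ and $a_l=e^{2\pi il/k}/(2\sqrt n)$ for $l\in\Z/k\Z$. Put $P=\prod_{j=1}^n\prod_l(z_j-a_l)$ and $\sigma=|a_1-a_0|\gtrsim1/d$. For each $\mathbf l=(l_1,\dots,l_n)$, the functions
$$
\zeta_j=\frac{z_j-a_{l_j}}{a_{l_j+1}-a_{l_j}}
$$
omit $0$ and $1$ on $\C^n\setminus Y_0$. Let $K$ be a large constant and $\Lambda=\frac14\log(1/\delta)$. By the assumption on $\delta$ we may suppose that $\Lambda\ge K$ and $\delta\le\sigma^2$. Then $G_\delta$ contains the $k^n$ sets
$$
A_{\mathbf l}=\{\Lambda\le-\log|\zeta_1|\le2\Lambda,\quad K\le-\log|\zeta_j|\le2K\ \text{ for } j\ge2\}.
$$
Each has volume $\gtrsim\Lambda$ in the coordinates $\log\zeta_1,\dots,\log\zeta_n$.

Let $\psi:B_2\to\C^n\setminus Y_0$ be univalent, and suppose that $\psi(B_1)$ meets $A_{\mathbf l}$. By Landau's inequality, $|d\log(\zeta_j\circ\psi)|\lesssim\ell(\zeta_j\circ\psi)$ on $B_{3/2}$, so $\ell(\zeta_j\circ\psi)$ varies there by a bounded factor. If $K$ is large, it follows that $|\zeta_j\circ\psi|<1/2$ on $B_{3/2}$. In particular $\psi(B_1)$ meets no other $A_{\mathbf l'}$. It also follows that the map
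$$
g=(\Lambda^{-1}\log\zeta_1,\log\zeta_2,\dots,\log\zeta_n)\circ\psi
$$
has derivative $\lesssim1$ on $B_{3/2}$.

We claim that $|\det dg|\lesssim1/\Lambda$ on $B_1$. The first column of the adjugate of $dg$ is a holomorphic vector field of size $\lesssim1$. It annihilates $g_2,\dots,g_n$ and sends $g_1$ to $\det dg$. Its trajectory from $s\in B_1$ exists for complex times in a disc of radius $\gtrsim1$. By Bloch's theorem, the values of $g_1$ on this trajectory fill a disc of radius $\gtrsim|\det dg(s)|$. If this radius exceeded $\pi/\Lambda$, two points of the trajectory would have values of $g_1$ differing by $2\pi i/\Lambda$. They would have the same image under $\psi$, contradicting univalence. This proves the claim.

Thus $\psi(B_1)$ has volume $\Lambda^2\int_{B_1}|\det dg|^2\lesssim1$ in the coordinates $\log\zeta_j$. Every doubling covering of $G_\delta$ therefore has $\gtrsim k^n\Lambda\gtrsim d^n\log(1/\delta)$ members. \qed

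\medskip

The logarithm in Theorem \ref{thm:level} is also necessary. Let $Q$ be the polynomial just used, in $n-1$ variables and normalized, and put $P=z_nQ$. For $c\ne0$, the level $Y_c$ is isomorphic to $\C^{n-1}\setminus\{Q=0\}$, and $|\nabla P|\ge|Q|\ge|c|$ on $\bar Y_c$. For small $c$, the set $\bar Y_c$ contains the lifts of the sets $A_{\mathbf l}$ with $\delta=|c|$. Hence $\kappa(\bar Y_c,Y_c)\gtrsim\log(1/|c|)$.

We have not shown that the two optimal exponents can be attained simultaneously. It remains open whether the factor $\min(d,L)^C$ can be removed from Theorem \ref{thm:complement}.

\end{document}
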